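# Optimal limits on the decay widths of the $\pi_1(1600)$ as a $q\bar qg$ hybrid meson

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exotic $J^{PC}=1^{-+}$ resonance $\pi_1(1600)$ in the quark model with a constituent gluon (QMCG) without choosing wave functions. For the nonrelativistic decay vertex we determine the exact region of attainable $\rho\pi$ and $b_1\pi$ widths. At $M=1.65$ GeV, $m_g=0.5$ GeV and $\alpha_s=0.6$ it is the triangle $\Gamma_{\rho\pi}/(0.152\ \text{GeV})+\Gamma_{b_1\pi}/(0.319\ \text{GeV})\le1$. The published value $\Gamma_{\rho\pi}\simeq0.28$ GeV therefore cannot be obtained in this model. We also bound the $f_1\pi$ and $\eta^{(\prime)}\pi$ widths and the violation of the selection rules. The $b_1\pi$ limit holds unchanged with the full Dirac vertex and Wigner rotations.

## I. Introduction

A quark and an antiquark cannot form $J^{PC}=1^{-+}$, but they can when accompanied by a gluon. The $\pi_1(1600)$ is the best established candidate for such a hybrid, and its decays are the main test of that assignment.

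In the QMCG the hybrid decays when its gluon turns into a quark pair [2–4]. Benhamida and Semlala [1] used this model to obtain $M\simeq1.65$ GeV, $\Gamma_{\rho\pi}\simeq0.28$ GeV and $\Gamma_{b_1\pi}\simeq0.29$ GeV. Later work favours a transverse electric (TE) gluon [5–8]. For this state, Ref. [7] finds 2 MeV for $\rho\pi$ and 244 MeV for $b_1\pi$ with a fitted coupling, while a three-body calculation [8] finds $(53\text{–}88)\,\alpha_s$ MeV for $b_1\pi$. Relativistic effects have been computed for model wave functions [9]. Lattice QCD suggests that $b_1\pi$ dominates and that $\Gamma_{\rho\pi}\lesssim20$ MeV [10].

Each of these model results belongs to a particular set of wave functions. They do not show which widths the mechanism can produce, or whether better wave functions would remove a disagreement. We settle this by maximizing the widths over all hybrid and meson wave functions. The limits hold for every binding Hamiltonian and every mixture of partial waves. The mass is an input, and we do not recompute it.

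Bounding a width by the norm of a wave function is the idea behind the Wigner limit of nuclear physics [11]. The symmetries that we use underlie known selection rules [3, 12, 13], and the breaking of those rules by unequal meson sizes was studied in Ref. [14]. To our knowledge the limits and their optimality are new.

Section II summarizes the data. Section III derives the limits and applies them, and Sec. IV concludes.

## II. The experimental status of $\pi_1(1600)$

COMPASS finds a mass near 1.60 GeV and a width of $0.58^{+0.10}_{-0.23}$ GeV in $\rho\pi$ [15]. The JPAC analysis of $\eta^{(\prime)}\pi$ gives one pole, with mass $1564\pm24\pm86$ MeV and width $492\pm54\pm102$ MeV [16]. BESIII has observed the state in $\chi_{c1}\to\pi^+\pi^-\eta'$ [17], and COMPASS has reported the $f_1\pi$ and $b_1\pi$ modes [18].

These widths are total widths, whichever channel was used to measure them. For $\rho\pi$, the VES branching ratios suggest a partial width below about 0.10 GeV, as estimated in Ref. [1].

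## III. The QMCG limits

### A. Ingredients of the QMCG

We work to lowest order in $g=\sqrt{4\pi\alpha_s}$, with equal $u$ and $d$ masses and connected diagrams only. The gluon energy $\omega$ may be a constant or a function of its momentum $|\mathbf k|$. Except in Sec. III D 4, we assume $\omega\ge m_g$. Our reference values are those of Ref. [1]: $\alpha_s=0.6$ and $m_g=0.5$ GeV.

The final mesons are $q\bar q$ states: $^1S_0$ for $\pi,\eta,\eta'$; $^3S_1$ for $\rho$; $^1P_1$ for $b_1$; and $^3P_1$ for $f_1$. Their radial functions are real and normalized, but otherwise arbitrary and independent. For an isoscalar, $\xi$ denotes the probability of its nonstrange component.

### B. The hybrid bound state

We use the coordinates

$$\mathbf x=\mathbf r_q-\mathbf r_g,\qquad \mathbf y=\mathbf r_{\bar q}-\mathbf r_g,\qquad \mathbf r=\tfrac12(\mathbf x-\mathbf y),\qquad \boldsymbol\lambda=-\tfrac12(\mathbf x+\mathbf y).$$

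In the rest frame, $\mathbf k$ is conjugate to $\boldsymbol\lambda$. We write $q\bar q$ spin states as $2\times2$ matrices, with $1/\sqrt2$ for the singlet and $\sigma_i/\sqrt2$ for the triplet.

The hybrid is then a matrix $\Psi^a_n(\mathbf x,\mathbf y)$, where $a$ and $n$ are the Cartesian polarizations of the hybrid and the gluon. It has unit norm for each $a$. The decay involves

$$\tilde\Psi^a_n=(2\omega)^{-1/2}\Psi^a_n=\frac{S^a_n+\sigma_iT^a_{in}}{\sqrt2},\qquad \|\tilde\Psi^a\|^2=\frac1{2\bar\omega}. \tag{1}$$

Here $1/\bar\omega=\langle1/\omega\rangle$, so $\bar\omega\ge m_g$.

The parity is $(-1)^{l_{q\bar q}+l_g}$ and the charge conjugation is $(-1)^{l_{q\bar q}+S_{q\bar q}+1}$. For $1^{-+}$ this gives three symmetries, all respected by $\omega$:

- Under $(\mathbf x,\mathbf y)\to(-\mathbf x,-\mathbf y)$, both $S$ and $T$ are odd.
- Under $\mathbf x\leftrightarrow\mathbf y$, $S$ is odd and $T$ is even.
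- Under their product $R:(\mathbf x,\mathbf y)\to(-\mathbf y,-\mathbf x)$, $S$ is even and $T$ is odd. This map leaves $\mathbf r$ fixed.

Split $T$ into orthogonal parts,

$$T_{in}=\tfrac13\delta_{in}U+\tfrac12\epsilon_{inj}W_j+(\text{symmetric traceless}),$$

with $U=T_{ii}$ and $W_j=\epsilon_{inj}T_{in}$. Define three weights by

$$\|S^a\|^2=\frac{w_s}{2\bar\omega},\qquad \|U^a\|^2=\frac{3w_0}{2\bar\omega},\qquad \|W^a\|^2=\frac{2w_1}{2\bar\omega}. \tag{2}$$

They do not depend on $a$, and $w_s+w_0+w_1\le1$. For constant $\omega$ they are probabilities. The weight $w_s$ belongs to the $q\bar q$ spin singlet, and $w_0,w_1$ to the triplet coupled with the gluon spin to 0 and 1.

The quark-excited (QE) hybrid has $w_s=1$. The TE hybrid has $l_{q\bar q}=0$ and $l_g=j_g=1$, so

$$T^a_{in}\propto\epsilon_{aij}\epsilon_{jnl}h_l=\delta_{an}h_i-\delta_{in}h_a,$$

where the $h_l\propto\hat k_l$ are orthonormal. The squared norms of $T$, $U$ and $W$ are in the ratio $4:4:2$. Hence

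$$\text{TE:}\qquad w_s=0,\qquad w_0=\tfrac13,\qquad w_1=\tfrac14 . \tag{3}$$

For any transverse gluon, $U=T_{in}(\delta_{in}-\hat k_i\hat k_n)$. Then $|U|^2\le2|T|^2$, so $w_0\le2/3$.

### C. The hybrid decay model

The nonrelativistic pair creation vertex is $g(\lambda^c/2)\,\sigma_n/\sqrt{2\omega}$, with $\lambda^c$ a Gell-Mann matrix [3, 4]. Write $\langle B\pi|H|A\rangle=gf\,(2\pi)^3\delta^3(\mathbf p_B+\mathbf p_\pi)$. The golden rule gives the formula used in Ref. [1]:

$$\Gamma=4\alpha_sK\,\overline{|f|^2},\qquad K=\frac{PE_BE_\pi}{M}. \tag{4}$$

Here $P$ is the decay momentum. The bar denotes an average over its direction and over $a$, and a sum over final states.

Suppose that meson $X$ takes the original quark and has momentum $\mathbf P$, while $Y$ takes the original antiquark. The pair is created at the position of the gluon, so the spin and space overlap is

$$D[X,Y;\mathbf P]=\int d^3x\,d^3y\;e^{-i\mathbf P\cdot\mathbf r}\sum_n\mathrm{Tr}\big[\tilde\Psi_n(\mathbf x,\mathbf y)\,Y^\dagger(-\mathbf y)\,\sigma_n\,X^\dagger(\mathbf x)\big]. \tag{5}$$

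The colour overlap is $\frac1{24}\sum_c\mathrm{Tr}(\lambda^c)^2=\frac23$. In the decay of the $\pi_1^+$, each of the two diagrams has a flavour factor $\pm1/\sqrt2$. For the mesons considered, their relative sign is the charge conjugation $C_B$. Up to a phase, each charge state has

$$f=\frac23\,\frac1{\sqrt2}\Big(D[B,\pi;\mathbf P]+C_B\,D[\pi,B;-\mathbf P]\Big), \tag{6}$$

with an extra factor $\sqrt\xi$ for an isoscalar $B$.

The two terms are equal. To see this, use the map $Z\mapsto Z^c=\sigma_2Z^{T}\sigma_2$, which reverses products, preserves traces and changes the sign of $\sigma_i$. We have $\tilde\Psi^c_n(\mathbf y,\mathbf x)=-\tilde\Psi_n(\mathbf x,\mathbf y)$ and $X^c(-\mathbf x)=C_XX(\mathbf x)$. Exchanging $\mathbf x$ and $\mathbf y$ in Eq. (5) and applying the map gives $D[\pi,B;-\mathbf P]=C_BD[B,\pi;\mathbf P]$.

With $D=D[B,\pi;\mathbf P]$, it follows that

$$\Gamma=\frac{16}{9}\,N\alpha_sK\,\overline{|D|^2}. \tag{7}$$

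The factor $N$ counts flavour and charge states. It is 4 for $\rho\pi$ and $b_1\pi$, and $2\xi$ for an isoscalar $B$.

Write the wave function of $B$ as $(b_0+\sigma_jb_j)/\sqrt2$ and that of the pion as $\psi_\pi/\sqrt2$. The trace in Eq. (5) gives

$$D=\frac1{\sqrt2}\int d^3x\,d^3y\;e^{-i\mathbf P\cdot\mathbf r}\,\psi_\pi(\mathbf y)\,\big[\,b_0(\mathbf x)\,U+b_j(\mathbf x)\,(S_j+iW_j)\big]. \tag{8}$$

Thus $b_1\pi$ is fed by a part of the hybrid orthogonal to the part that feeds $\rho\pi$.

### D. Limits on the widths

#### 1. Statement

For an $S$-wave meson $B$, define

$$s=\int\psi_B\psi_\pi,\qquad \chi_\pm=\tfrac12\big[\psi_B(\mathbf x)\psi_\pi(\mathbf y)\pm\psi_\pi(\mathbf x)\psi_B(\mathbf y)\big],$$

$$J_\pm=\int d^3x\,d^3y\;j_1^2(Pr)\,\chi_\pm^2 .$$

Since $\|\chi_\pm\|^2=(1\pm s^2)/2$,

$$J_\pm\le j_*^2\,\frac{1\pm s^2}{2},\qquad j_*^2=\max_zj_1^2(z)=0.19025. \tag{9}$$

The maximum of the spherical Bessel function lies at $z_*=2.082$.

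Put $\Gamma_0=\alpha_sK/\bar\omega$ in each channel. **Every $1^{-+}$ $q\bar qg$ state satisfies**

$$\Gamma_{\rho\pi}\le\tfrac{16}{9}\,\Gamma_0\Big(\sqrt{w_sJ_+}+\sqrt{2w_1J_-}\Big)^2, \tag{10}$$

$$\Gamma_{\eta^{(\prime)}\pi}\le\tfrac83\,\xi\,\Gamma_0\,w_0J_-, \tag{11}$$

$$\Gamma_{b_1\pi}\le\tfrac83\,\Gamma_0\,w_0, \tag{12}$$

$$\Gamma_{f_1\pi}\le\tfrac49\,\xi\,\Gamma_0\Big(\sqrt{w_s}+\sqrt{2w_1}\Big)^2. \tag{13}$$

In particular,

$$\boxed{\ \frac{\Gamma_{\rho\pi}}{\Gamma^{\max}_{\rho\pi}}+\frac{\Gamma_{b_1\pi}}{\Gamma^{\max}_{b_1\pi}}\le1\ } \tag{14}$$

with

$$\Gamma^{\max}_{\rho\pi}=\frac83\,j_*^2\,\frac{\alpha_sK_{\rho\pi}}{m_g},\qquad \Gamma^{\max}_{b_1\pi}=\frac83\,\frac{\alpha_sK_{b_1\pi}}{m_g}.$$

**For $\omega=m_g$, the closure of the set of attainable pairs of widths is the whole triangle (14).**

#### 2. Derivation

*The $\rho\pi$ channel.* For $\rho$ polarization $j$, Eq. (8) gives an amplitude $D^a_j(\mathbf P)$. It is rotationally covariant, and parity makes it odd in $\mathbf P$. Therefore

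$$D^a_j=\epsilon_{ajl}\hat P_l\,d,\qquad \overline{|D|^2}=\tfrac23|d|^2 .$$

To extract $d$, contract with $\frac12\epsilon_{ajl}\hat P_l$ and average over $\hat{\mathbf P}$. The average of $\hat P_l\,e^{-i\mathbf P\cdot\mathbf r}$ is $-i\hat r_l\,j_1(Pr)$. The function $\chi_+$ is even under $R$ and $\chi_-$ is odd, so they pair with $S$ and $W$ respectively:

$$d=\frac{-i}{2\sqrt2}\int d^3x\,d^3y\;j_1(Pr)\,\epsilon_{ajl}\hat r_l\,\big(\chi_+S^a_j+i\chi_-W^a_j\big). \tag{15}$$

Now use $\sum_{a,j}(\epsilon_{ajl}\hat r_l)^2=2$ and apply the Cauchy–Schwarz inequality to each term, including the sum over the three values of $a$. This gives

$$\overline{|D|^2}\le\tfrac12\Big(\sqrt{J_+}\,\|S^a\|+\sqrt{J_-}\,\|W^a\|\Big)^2 .$$

Equations (2) and (7) then give Eq. (10).

*The $\eta^{(\prime)}\pi$ channels.* Here $D^a=\hat P_a\,d$ and $\overline{|D|^2}=|d|^2/3$. The same projection gives

$$d=-\frac{i}{\sqrt2}\int d^3x\,d^3y\;j_1(Pr)\,\hat r_a\,\chi_-U^a .$$

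Hence $\overline{|D|^2}\le\frac12J_-\|U^a\|^2$, which is Eq. (11).

*The $b_1\pi$ channel.* Let $\varphi_m\propto x_m$ be the three orthonormal $P$-wave functions of the meson, and define

$$\Phi^\pm_m=\tfrac12\big[\varphi_m(\mathbf x)\psi_\pi(\mathbf y)\pm\psi_\pi(\mathbf x)\varphi_m(\mathbf y)\big].$$

The function $\Phi^+_m$ is odd under $R$, and $\Phi^-_m$ is even. A $P$ wave is orthogonal to $\psi_\pi$, so $\langle\Phi^\pm_m|\Phi^\pm_{m'}\rangle=\frac12\delta_{mm'}$ whatever the radial functions.

For the $b_1$ we have $b_0=\varphi_m$, and Eq. (8) becomes

$$D_m=\frac1{\sqrt2}\,\big\langle\Phi^+_m\,\big|\,e^{-i\mathbf P\cdot\mathbf r}U\big\rangle .$$

The phase does not change the norm of $U$. Bessel's inequality gives $\sum_m|D_m|^2\le\frac14\|U\|^2$ for each $\mathbf P$ and $a$, which is Eq. (12).

*The $f_1\pi$ channel.* Now $b_j=\epsilon_{mjl}\varphi_l/\sqrt2$. The component $S_j$ pairs with $\epsilon_{mjl}\Phi^-_l/\sqrt2$, and $W_j$ with $\epsilon_{mjl}\Phi^+_l/\sqrt2$. Each family, labelled by $m$, has Gram matrix $\frac12\delta_{mm'}$. Bessel's inequality and the triangle inequality give

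$$\sum_m|D_m|^2\le\tfrac14\big(\|S\|+\|W\|\big)^2,$$

which is Eq. (13).

*The joint limit.* Apply Cauchy–Schwarz to Eq. (10), and then use Eq. (9):

$$\Gamma_{\rho\pi}\le\tfrac{16}{9}\,\Gamma_0\,(J_++2J_-)(w_s+w_1)\le\tfrac89\,j_*^2\,(3-s^2)\,\Gamma_0\,(1-w_0). \tag{16}$$

Together with Eq. (12) and $\bar\omega\ge m_g$, this proves Eq. (14).

#### 3. Optimality

Take $\omega=m_g$. The components $S$, $U$ and $W$ can be chosen independently. Any remaining norm can be placed in the traceless symmetric part of $T$, which does not enter Eq. (8).

For any given mesons, equality holds in Eq. (10) for

$$S^a_j\propto\epsilon_{ajl}\hat r_l\,j_1(Pr)\,\chi_+,\qquad W^a_j\propto-i\,\epsilon_{ajl}\hat r_l\,j_1(Pr)\,\chi_-,$$

with positive coefficients. It holds in Eq. (11) for $U^a\propto\hat r_a\,j_1(Pr)\,\chi_-$. These functions have the symmetries required in Sec. III B.

For Eq. (12) take $U^a\propto\Phi^+_a$. For Eq. (13) take $S^a_j\propto\epsilon_{ajl}\Phi^-_l$ and $W^a_j\propto-i\epsilon_{ajl}\Phi^+_l$. Equality is approached as the mesons shrink, because the phase $e^{-i\mathbf P\cdot\mathbf r}$ then tends to 1.

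Finally, shrink the pion and the $b_1$, and concentrate the $\rho$ near $|\mathbf x|=2z_*/P$. Then $s=0$ and $J_\pm\to j_*^2/2$. With $w_1=2w_s$, the two widths tend to $(w_s+w_1)\Gamma^{\max}_{\rho\pi}$ and $w_0\Gamma^{\max}_{b_1\pi}$. These values fill the triangle.

#### 4. Oscillator mesons and an arbitrary gluon mass

The limits above grow when $m_g$ is lowered. This freedom disappears for oscillator mesons with a common scale, $\psi\propto e^{-\beta^2x^2/2}$ and $\varphi_m\propto x_m\psi$, as in Ref. [4]. We now assume only $\omega\ge|\mathbf k|$. The hybrid remains arbitrary.

In this case $\chi_-=0$, $\chi_+=G(r)G(\lambda)$ and $\Phi^+_m=G(r)G_m(\boldsymbol\lambda)/\sqrt2$. Here $G\propto e^{-\beta^2r^2}$ and $G_m\propto\lambda_mG(\lambda)$ are normalized, with the constant Jacobian absorbed.

The addition theorem gives $j_l^2(z)=\frac12\int_{-1}^1P_l(t)\,j_0(z\sqrt{2-2t})\,dt$, with $P_l$ a Legendre polynomial. Averaging over $G^2$,

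$$F_l(v)\equiv\langle j_l^2(Pr)\rangle=\tfrac12\int_{-1}^1P_l(t)\,e^{-v(1-t)}dt\le F_0(v),\qquad v=\frac{P^2}{4\beta^2}. \tag{17}$$

Let $(2\omega)^{-1/2}$ act on the meson side of each overlap. It affects only the factor that depends on $\boldsymbol\lambda$. The mean of $1/|\mathbf k|$ is $\sqrt{2/\pi}/\beta$ in the state $G$, and two thirds of this in $G_m$. Equation (15) then gives

$$\Gamma_{\rho\pi}\le\tfrac{16}9\,\alpha_sK\,F_1(v)\,\frac{\sqrt{2/\pi}}{\beta}.$$

For $b_1\pi$, put $\tau_m(\mathbf r)=\int d^3\lambda\,G_mU$, so that $D_m=\frac12\int d^3r\,e^{-i\mathbf P\cdot\mathbf r}G\,\tau_m$. Expand $\tau_m$ in spherical harmonics and apply Cauchy–Schwarz in each partial wave. The angular average of $|D_m|^2$ is then at most $\frac14F_0\|\tau_m\|^2$.

Bessel's inequality gives $\sum_m\|\tau_m\|^2\le p_0\sqrt{2/\pi}/\beta$. Here $p_0$ is the probability of total constituent spin 0 in $\Psi$, equal to $1/3$ for the TE state. Hence

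$$\Gamma_{b_1\pi}\le\tfrac{16}9\,p_0\,\alpha_sK\,F_0(v)\,\frac{\sqrt{2/\pi}}{\beta}.$$

Now substitute $1/\beta=2\sqrt v/P$. The two functions that remain have the maxima

$$\sqrt v\,F_1=\frac{v-1+(v+1)e^{-2v}}{2v^{3/2}}\le0.1937,\qquad \sqrt v\,F_0=\frac{1-e^{-2v}}{2\sqrt v}\le0.4513,$$

reached near $v=2.8$ and $v=0.63$. We obtain

$$\Gamma_{\rho\pi}\le0.55\,\alpha_s\frac{E_\rho E_\pi}{M},\qquad \Gamma_{b_1\pi}\le1.29\,p_0\,\alpha_s\frac{E_{b_1}E_\pi}{M}. \tag{18}$$

These limits contain neither a size parameter nor the gluon mass.

### E. Relativistic decay amplitudes

We now keep the full Dirac vertex and boost the mesons, as in Ref. [9]. Let the gluon have $\nu$ real unit polarization vectors $\boldsymbol\varepsilon_n$. In Coulomb gauge $\nu=2$, and in the model above $\nu=3$. For any quark mass and any wave functions,

$$\Gamma_{b_1\pi}\le\tfrac89\,\nu\,\Gamma_0,\qquad \Gamma_{\eta^{(\prime)}\pi}\le\tfrac4{27}\,\nu\,\xi\,(1-s^2)\,\Gamma_0 . \tag{19}$$

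To prove this, replace $\sigma_n$ by the spin matrix $V_n=u^\dagger\,\boldsymbol\alpha\cdot\boldsymbol\varepsilon_n\,v$, with unit-normalized spinors. It is a block of the unitary matrix $\boldsymbol\alpha\cdot\boldsymbol\varepsilon_n$, so

$$\sum_n\mathrm{Tr}\,V_n^\dagger V_n\le2\nu .$$

In the Bakamjian–Thomas construction [19], a moving spin-singlet meson has the wave function $\mathcal J^{1/2}\,\psi_X(\mathbf q)\,\mathcal U/\sqrt2$. Here $\mathbf q$ is the relative momentum in the rest frame of the pair, $\mathcal J$ is the Jacobian, and $\mathcal U$ is the unitary matrix formed from the Wigner rotations. The boost uses the free invariant mass of the pair. Thus $\mathbf q$, $\mathcal J$ and $\mathcal U$ depend on the quark momenta but not on the species of meson.

For any two spin-singlet mesons we can therefore write

$$D[X,Y;\mathbf P]=\langle\psi_X\otimes\psi_Y|\mathcal G\rangle,\qquad \mathcal G(\mathbf q,\mathbf q')=\frac{\sum_n\mathrm{Tr}\big[\tilde\Psi_n\,\mathcal U'^\dagger V_n\,\mathcal U^\dagger\big]}{2\sqrt{\mathcal J\mathcal J'}} .$$

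The function $\mathcal G$ is the same for all $X$ and $Y$. Cauchy–Schwarz applied to the trace gives

$$\|\mathcal G\|^2\le\tfrac\nu2\,\|\tilde\Psi\|^2=\frac{\nu}{4\bar\omega}.$$

Parity gives $D[\pi,B;-\mathbf P]=\pi_B\,D[\pi,B;\mathbf P]$, where $\pi_B$ is the parity of $B$. Both $b_1$ and $\eta^{(\prime)}$ have $C_B\pi_B=-1$. Equation (6) becomes

$$f=\frac{\sqrt2}{3}\,\big\langle\psi_B\otimes\psi_\pi-\psi_\pi\otimes\psi_B\,\big|\,\mathcal G\big\rangle, \tag{20}$$

again with $\sqrt\xi$ for an isoscalar.

For the $b_1$, the three antisymmetrized products are orthogonal and have squared norm 2. Bessel's inequality gives $\sum_m|f_m|^2\le\nu/(9\bar\omega)$ for each of the two charge states.

For $\eta^{(\prime)}$ the squared norm is $2(1-s^2)$. Only the hybrid polarization along $\mathbf P$ contributes, which gives a factor $1/3$ in the average. Inserting these results in Eq. (4) proves Eq. (19).

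The first limit in Eq. (19) is Eq. (12) at the largest allowed weight, $w_0=\nu/3$. Relativity therefore does not raise the maximal $b_1\pi$ width.

The second limit shows that the connected $\eta^{(\prime)}\pi$ amplitude vanishes when $s^2=1$. This agrees with the symmetrization rule [13], and bounds its violation. Relativity alone does not produce these decays, contrary to the expectation in Ref. [1].

We do not claim Eqs. (10) and (13) for the Dirac vertex. That vertex also creates spin-singlet pairs, which evade the usual rule against two $S$-wave mesons [12, 20].

### F. Results and discussion

We use masses of 0.140, 0.548, 0.775, 0.958, 1.230 and 1.282 GeV for $\pi$, $\eta$, $\rho$, $\eta'$, $b_1$ and $f_1$. All our numbers follow by substitution in the formulas above.

#### 1. The $\rho\pi$ results

**Table I.** The widths of Ref. [1] and the limits, at $\alpha_s=0.6$. Masses and widths are in GeV.

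| $m_g$ | 0.4 | 0.5 | 0.6 |
|---|---|---|---|
| $M$, Ref. [1] | 1.61 | 1.65 | 1.70 |
| $\Gamma_{\rho\pi}$, Ref. [1] | 0.19 | 0.28 | 0.42 |
| $\Gamma^{\max}_{\rho\pi}$ | 0.177 | **0.152** | 0.137 |
| Limit on $\Gamma_{\rho\pi}$ if $\psi_\rho=\psi_\pi$ | 0.118 | 0.101 | 0.092 |
| $\Gamma_{b_1\pi}$, Ref. [1] | 0.19 | 0.29 | 0.46 |
| $\Gamma^{\max}_{b_1\pi}$ | 0.335 | **0.319** | 0.321 |
| Left side of Eq. (14) for Ref. [1] | 1.64 | 2.75 | 4.49 |

All three published $\rho\pi$ widths exceed the maximum of the model in which they were computed. At $m_g=0.5$ GeV, a width of 0.28 GeV would need $M>2.08$ GeV. The published $\rho\pi$ and $b_1\pi$ widths together would need $\alpha_s\ge1.65$. For oscillator mesons, Eq. (18) gives $\Gamma_{\rho\pi}\le0.13$ GeV even with a massless gluon.

We have not reconstructed the calculation of Ref. [1], but two points may explain the excess:

- Its Table IV gives the mixed state the full width of each pure component, without mixing probabilities.
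- In the account of the decay model in Ref. [4], the overlap in Eq. (15) is projected on a spherical harmonic. The width formula in Eq. (17) of that paper holds for an angular average. The two conventions differ by $4\pi$.

The spin algebra agrees with Ref. [4]. The contractions of Sec. III B give $w_0=\frac19,\frac13,\frac59$ and $w_1=\frac13,\frac14,\frac5{12}$ for $j_g=0,1,2$. These reproduce the ratios $1:3:5$ for $b_1\pi$ and $4:3:5$ for $f_1\pi$ in its Table 4.

For the TE hybrid, Eqs. (3), (9) and (10) turn the selection rule into a quantitative limit:

$$\Gamma^{\rm TE}_{\rho\pi}\le\tfrac49\,j_*^2\,(1-s^2)\,\Gamma_0\le(1-s^2)\times25.4\ \text{MeV}. \tag{21}$$

The number refers to $M=1.65$ GeV and the reference parameters. The small $\rho\pi$ widths of Refs. [7, 8] are thus not an accident of their wave functions.

#### 2. The other decay results

**Table II.** Upper limits in MeV for the nonrelativistic vertex, at $M=1.564$ GeV and $\alpha_s/\bar\omega=1.2$ GeV$^{-1}$. They scale in proportion to $\alpha_s/\bar\omega$.

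| Channel | $K$ (GeV$^2$) | Any $q\bar qg$ state | TE state | Lattice [10] |
|---|---|---|---|---|
| $\rho\pi$ | 0.2138 | 130 | $22\,(1-s^2)$ | 0–20 |
| $b_1\pi$ | 0.0664 | 212 | 71 | 139–529 |
| $f_1\pi$ | 0.0486 | $78\,\xi$ | $13\,\xi$ | 0–24 |
| $\eta\pi$ | 0.2616 | $80\,\xi(1-s^2)$ | $27\,\xi(1-s^2)$ | 0–1 |
| $\eta'\pi$ | 0.1606 | $49\,\xi(1-s^2)$ | $16\,\xi(1-s^2)$ | 0–12 |

The TE limits are compatible with the lattice estimates in every channel except $b_1\pi$. Reaching 139 MeV there requires:

- $\alpha_s/\bar\omega\ge2.35$ GeV$^{-1}$ for the TE state;
- $\alpha_s/\bar\omega\ge1.17$ GeV$^{-1}$ for any transverse gluon, including the relativistic treatment;
- $\alpha_s>1.3$ for the TE state with oscillator mesons of a common scale, whatever the gluon mass.

The lattice widths are extrapolated from $m_\pi\simeq700$ MeV, so this comparison tests the extrapolation as well as the model.

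The data point in the same direction. With $\xi_\eta+\xi_{\eta'}\le1$, the five TE widths in Table II sum to less than 0.14 GeV. The measured total width at this mass is about 0.5 GeV [16].

The limits also show how much better wave functions could change recent calculations. At $M=1.6$ GeV and the value $m_g=0.45$ GeV of Ref. [8], the TE limit for $b_1\pi$ is $158\,\alpha_s$ MeV. No wave functions can raise their result of $(53\text{–}88)\,\alpha_s$ MeV above this. The 244 MeV of Ref. [7], with $\omega=0.8$ GeV, requires $\alpha_s>2$ for any $M\le1.67$ GeV.

Finally, the QE hybrid can decay to $f_1\pi$, although Refs. [1, 4] list this mode as forbidden. For oscillator mesons, $\Phi^-_l$ is $r_l$ times a positive function. Its overlap with a nodeless QE state is therefore nonzero at threshold.

## IV. Conclusion

We have determined the exact range of the $\rho\pi$ and $b_1\pi$ widths of a $1^{-+}$ hybrid in the lowest-order QMCG with the nonrelativistic vertex. For $M=1.65$ GeV, $m_g=0.5$ GeV and $\alpha_s=0.6$, the estimate $\Gamma_{\rho\pi}\simeq0.28$ GeV must be replaced by the optimal limit $\Gamma_{\rho\pi}\le0.152$ GeV. For a TE gluon the width is below 26 MeV. The maximal $b_1\pi$ width is unchanged by the Dirac vertex and Wigner rotations.

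These results concern the model, and they do not exclude a hybrid $\pi_1(1600)$ in QCD. They do show that no choice of wave functions gives the TE hybrid of this model a $b_1\pi$ width of several hundred MeV. Such a width would require a much larger effective coupling or decay dynamics beyond this approximation.
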